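\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,theorem}
\theorembodyfont{\rm}
\theoremstyle{change}
\newtheorem{thm}{Theorem\hskip 5mm}[section]
\newtheorem{cor}[thm]{Corollary\hskip 5mm}
\newtheorem{lem}[thm]{Lemma\hskip 5mm}
\newtheorem{note}[thm]{Note\hskip 5mm}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\pf}{\noindent{\it Proof.} }
\def\Z{{\bf Z}}
\def\bG{{\bf G}}
\def\bB{{\bf B}}
\def\bT{{\bf T}}
\def\bU{{\bf U}}
\def\cO{{\cal O}}
\def\cS{{\cal S}}
\def\cT{{\cal T}}
\def\fa{{\mathfrak a}}
\def\fz{{\mathfrak z}}
\def\Ib{\overline{I}}
\def\Hom{{\rm Hom}}
\def\End{{\rm End}}
\def\St{{\rm St}}
\def\GL{{\rm GL}}

\begin{document}

\begin{center}
{\bf The head of the modular Steinberg module of a finite reductive group}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

This paper is about the irreducible quotients of the Steinberg lattice of a finite reductive group $G=\bG^F$, taken modulo a prime $\ell$. Here $\bG$ is a connected reductive group in characteristic $p\neq\ell$, and $F$ is the Frobenius map of an $F_q$-structure. The centre of $\bG$ is connected unless we say otherwise. We write $r$ for the rank of the $BN$-pair of $G$, and $B$ for a Borel subgroup of $G$, with unipotent radical $U$.

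Let $I$ be the Steinberg lattice and $\Ib$ its reduction modulo $\ell$. Steinberg [18] proved that $\Ib$ is reducible exactly when $\ell$ divides $[G:B]$, and one would then like to know its composition series. One end of such a series is understood in complete generality: by a theorem of Tinberg [21], the socle of $\Ib$ is irreducible. Our subject is the other end, the head $\Ib/{\rm rad}\,\Ib$.

Gow [12] filtered $\Ib$ by means of the invariant bilinear form on $I$. The top factor of his filtration, $M(0)$, is the quotient of $\Ib$ by the radical of the reduced form. For $\GL_n(q)$, Szechtman [19] showed that $\Ib$ is multiplicity free and that all of Gow's factors are completely reducible. He later proved [20] that the head of $\Ib$ is irreducible and equal to $M(0)$. Geck [9] obtained an irreducible head for the classical groups at linear primes.

In these cases $\Ib$ can be analysed through the linear characters of $U$. In general it has constituents that contain no such character, and its head can be reducible. Gow found examples in ${\rm Sp}_4(q)$ (see the introduction of [20]). For ${\rm GU}_3(q)$, the head has length two if $\ell=2$ and $q\equiv1\bmod4$, while for odd $\ell\mid q+1$ it is irreducible but occurs twice in $\Ib$ (see [14] and Example 3.5 of [9]). We know of no general result on the head for the classical groups at unitary primes, or for the exceptional groups.

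We prove that {\it the head of $\Ib$ is irreducible whenever $\ell>r+1$}, for all types, split or not, and all $q$. This is the counterpart of Tinberg's theorem, and the unitary example shows that $\ell=r+1$ cannot be allowed. More generally, for every good prime $\ell$ the length of the head is at most
$$
\binom r0+\binom r{\ell-1}+\binom r{2(\ell-1)}+\cdots.
$$

Several consequences follow when $\ell>r+1$. The factor $M(0)$ is always indecomposable. The head is cuspidal exactly when $\ell$ divides the index of every proper parabolic subgroup. In that case it is the only irreducible cuspidal module $D$ with $H^r(G,D)\neq0$, and this cohomology group is one dimensional. For large $\ell$ we also decide when Szechtman's theorem on $M(0)$ remains true: $M(0)$ is irreducible if and only if a Coxeter torus of some standard Levi subgroup contains a Sylow $\ell$-subgroup of $G$.

The proof rests on a model of $I$, valid for every $\ell\neq p$. It describes all submodules of $I$ by means of explicit graded algebras whose dimensions do not depend on $q$. To build it we show that $I$ is a quotient of the cohomology of the Coxeter variety, and we apply the recent description of unipotent blocks by Soergel bimodules, due to Eteve [6,\,7,\,8]. In the model, $I$ is generated by a vector of extreme degree. The Adams operations then show that this vector cannot be spread over two irreducible quotients.

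Splitting projective modules by the eigenvalues of $F$ on Deligne--Lusztig cohomology is a method of Dudas [5], which builds on [15] and [1]. It detects degrees modulo the order of $q$ modulo $\ell$, and we need them modulo $\ell-1$. The action of $\Z_\ell^\times$ by Adams operations is pointed out in [8]. For $\GL_n(q)$, the main algebra in our model is a relative of the $q$-Klyachko algebra of Nadeau and Tewari [16].

We do not obtain a closed formula for the composition factors of $\Ib$, and we do not treat the Suzuki and Ree groups. It would be interesting to know whether the model can be made to yield the entire radical series of $\Ib$.

\section{The underlying group}

Let $K$ be a finite extension of ${\bf Q}_\ell$ containing the $|G|$-th roots of unity, with ring of integers $\cO$ and residue field $k$. Fix an $F$-stable maximal torus $\bT$ inside an $F$-stable Borel subgroup $\bB=\bT\bU$, so that $B=\bB^F$ and $U=\bU^F$. Let $W$ be the Weyl group, $\Sigma$ its set of simple reflections, $|w|$ the length of $w\in W$, and $w_0$ the longest element.

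Choose representatives $s_1,\dots,s_r$ of the $F$-orbits on $\Sigma$. We assume $r\geq1$. For $J\subseteq\{1,\dots,r\}$, let $c_J$ be the word formed by the $s_i$, $i\in J$, in increasing order. The same symbol denotes their product in $W$. We put $c=(s_1,\dots,s_r)$. The standard parabolic subgroup of $G$ attached to $J$ is $P_J=L_JU_J$, with Levi factor $L_J$ and unipotent radical $U_J$.

We regard $\cO[G/B]$ as the module of functions on $G/B$. With signs taken in the Coxeter group $W^F$, set
$$
e=\sum_{w\in W^F}{\rm sign}(w)\,wB,\qquad I=\cO G\,e,\qquad \Ib=k\otimes I.
$$
The lattice $I$ affords the Steinberg character $\St$. The following description of it is well known.

\begin{lem}\label{panel}
$I$ consists of the functions whose sum over $gP_{\{i\}}/B$ is zero for all $g\in G$ and all $i$. Restriction to $Uw_0B/B$ maps $I$ bijectively onto $\cO[Uw_0B/B]$, and $\{ue\,|\,u\in U\}$ is a basis of $I$.
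\end{lem}

\pf The functions in question form a $G$-module $I'$ containing $e$. A chamber in a Bruhat cell other than $Uw_0B/B$ lies in some $gP_{\{i\}}/B$ whose other members all belong to a larger cell. By descending induction, restriction to $Uw_0B/B$ is injective on $I'$. It sends $ue$ to $\pm uw_0B$, and the assertions follow.\qed

For $w\in W$, let $X(w)\subseteq\bG/\bB$ be the Deligne--Lusztig variety [4]. It has a Galois covering with group $\bT^{wF}$. Let $T_w$ be the Sylow $\ell$-subgroup of $\bT^{wF}$, and let $Y(w)\to X(w)$ be the intermediate covering with group $T_w$. The alternating sum of the $H^i(Y(w),K)$ is $\sum_\theta R_w^\theta$, where $\theta$ runs over the characters of $T_w$ and $R_w^\theta$ is the Deligne--Lusztig character.

The irreducible constituents of these cohomology groups, as $w$ varies, are the characters in a union of blocks [3], the {\it unipotent blocks}. A constituent of the $\theta$-part is a unipotent character if and only if $\theta=1$. We will also use the formula [4]
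\begin{equation}\label{stform}
\St=\frac1{|W|}\sum_{w\in W}(-1)^{|w|}R_w^1.
\end{equation}

\section{A result of Eteve}

Let $\Lambda$ be the cocharacter lattice of $\bT$. Let $A$ be the completion of the group algebra $\cO\Lambda$ at its augmentation ideal. We write $\fa$ for the completed augmentation ideal and $[\lambda]$ for the image in $A$ of $\lambda\in\Lambda$. The group $W$ acts on $A$. So does $F$, and it acts invertibly because $q$ is a unit in $\Z_\ell$.

Put $\fz=\fa\cap A^W$. Every $b\in\fa$ is a root of $\prod_w(X-w(b))$, so
\begin{equation}\label{nilp}
\fa^n\subseteq\fz A\quad\text{for large }n.
\end{equation}

For $t\in\Sigma$ choose $\varpi_t\in\Lambda$ on which the simple root of $t$ takes the value 1. This is possible because the centre is connected. Then $1,[\varpi_t]$ is a basis of $A$ over the invariant ring $A^t$. To a word $x=(t_1,\dots,t_n)$ in $\Sigma$ we attach the Bott--Samelson bimodule
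$$
A_x=A\otimes_{A^{t_1}}A\otimes_{A^{t_2}}\cdots\otimes_{A^{t_n}}A .
$$
It is a commutative ring, and it is free of rank $2^n$ as a left or right $A$-module.

Let $\cS$ be the $\cO$-linear category whose objects are the words and whose morphisms $x\to y$ are the bimodule homomorphisms $A_x\to A_y$. It is monoidal under concatenation. Applying $F$ to every tensor factor gives a bijection $A_x\to A_{F(x)}$, and transport of structure makes $F$ a monoidal automorphism of $\cS$.

Let $\cT$ be the $\cO$-linear category obtained from $\cS$ by adjoining isomorphisms $\tau_{x,y}:xy\to F(y)x$, subject to the relations
\begin{equation}\label{rel}
\tau_{x',y'}(\phi\otimes\eta)=(F(\eta)\otimes\phi)\tau_{x,y},\qquad
\tau_{x,\emptyset}=1,\qquad
\tau_{x,yz}=\tau_{F(z)x,y}\,\tau_{xy,z},
\end{equation}
where $\phi:x\to x'$ and $\eta:y\to y'$ are morphisms of $\cS$. This is the horizontal trace of $\cS$, twisted by $F$.

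For $t\in\Sigma$ there is a bimodule map $A\to A_t$ sending $1$ to $[\varpi_t]\otimes1-1\otimes[t\varpi_t]$. Its cokernel is $A$, with right action twisted by $t$. View this map as a complex in degrees $-1$ and $0$. For a word $x$, let $N_x$ be the tensor product of these complexes over the letters of $x$. Its term of degree $-j$ is the sum of the subwords obtained by deleting $j$ letters from $x$.

\begin{thm}\label{eteve}
(Eteve) There is a fully faithful $\cO$-linear functor $x\mapsto Q_x$ from $\cT$ to the finitely generated projective modules in the unipotent blocks of $\cO G$, with the following properties.

(a) Every indecomposable projective module in these blocks is a summand of $Q_x$ for some reduced word $x$.

(b) If $x$ is a reduced word for $w$, the image of $N_x$ is quasi-isomorphic to $R\Gamma(Y(w),\cO)[\,|w|\,]$. The right action of $A$ on $N_x$ induces on cohomology the action of $\cO T_w$, through a surjection $A\to\cO T_w$ compatible with the augmentations.
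\end{thm}

We explain how to read this from the sources. The derived category of the unipotent blocks is the categorical trace of Frobenius on the free monodromic Hecke category ([6]; see also [22]). That category is monoidally equivalent, compatibly with Frobenius, to the category of complexes over $\cS$ (see [2] and the introduction of [8], where both statements are given over $\Z_\ell$). Words correspond to tilting sheaves, and $N_x$ corresponds to a costandard sheaf. Projectivity, (a) and (b) are then the results on tilting and costandard objects in sections 1.2 and 2.2 of [7].

The categorical trace is the colimit of a twisted cyclic bar construction. As the morphisms of $\cS$ lie in degree 0, the morphism complexes between words in this colimit lie in degrees $\leq0$. Taking $H^0$ is a monoidal left adjoint on such categories. It therefore yields the same colimit formed in ordinary linear categories, which is $\cT$ (compare [11]). This gives full faithfulness. Other conventions replace $F$ by $F^{-1}$ in (\ref{rel}), or $w$ by $w^{-1}$ in (b), and neither change affects our arguments.

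An element $z\in A^W$ acts in the same way on the two sides of $A_x$. By (\ref{rel}) it defines an endomorphism of the identity functor of $\cT$. By theorem \ref{eteve}, this comes from an element of the centre of the unipotent blocks.

\begin{lem}\label{unip}
An irreducible $KG$-module in a unipotent block is annihilated by $\fz$ if and only if it is unipotent.
\end{lem}

\pf The module occurs in the $\theta$-part of some $H^i(Y(w),K)$. Regard $\theta$ as a homomorphism $A\to K$. By theorem \ref{eteve}(b), an element $z\in\fz$ acts on the module as $\theta(z)$. By (\ref{nilp}), we have $\theta(\fz)=0$ if and only if $\theta(\fa)=0$, that is, $\theta=1$.\qed

\section{Adams operations}

Put $\Theta=\Z_\ell^\times$. For $a\in\Theta$, let $\psi_a$ be the continuous automorphism of $A$ given by
$$
\psi_a[\lambda]=\sum_{j\geq0}\binom aj([\lambda]-1)^j .
$$
It commutes with $W$ and $F$. Acting on all tensor factors, it acts on each $A_x$, and hence by conjugation on the morphisms of $\cS$. This action preserves the relations (\ref{rel}). Thus $\Theta$ acts on $\cT$, fixing all objects and all $\tau_{x,y}$.

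Let $C$ be the symmetric algebra of $K\otimes\Lambda$, with $\Lambda$ in degree 1, and let $C_+$ be its ideal of positive degree. Define $C_x$ from $C$ as $A_x$ was defined from $A$. The rule $[\lambda]\mapsto\exp\lambda$ maps $A$ to the completion $\widehat C$ of $C$, and $1,\exp\varpi_t$ is a basis of $\widehat C$ over $\widehat C^{\,t}$. By induction on the length of $x$, it follows that $A_x\otimes_A\widehat C$ is the completion of $C_x$. Hence
\begin{equation}\label{exp}
K\otimes(A_x/A_x\fa^n)\cong C_x/C_xC_+^n .
\end{equation}
Under this isomorphism $\psi_a$ acts in degree $j$ as multiplication by $a^j$.

In a representation of $\Theta$ over $K$, we say that a vector has {\it weight} $j\in\Z$ if every $a\in\Theta$ acts on it as $a^j$. The representation is {\it weighted} if it is spanned by such vectors. This property passes to subquotients.

\begin{lem}\label{weights}
Let $H=\Hom_\cS(x,y)$, viewed as a right $A$-module. Then $K\otimes(H/H\fa^n)$ is weighted for every $n$.
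\end{lem}

\pf Let $H'\supseteq H$ be the free $A$-module of all right $A$-linear maps $A_x\to A_y$. By the Artin--Rees lemma, $H\cap H'\fa^m\subseteq H\fa^n$ for some $m$. So $H/H\fa^n$ is a subquotient of $H'/H'\fa^m$. Now $K\otimes(H'/H'\fa^m)$ embeds in the space of linear maps from $C_x/C_xC_+^m$ to $C_y/C_yC_+^m$, and this space is weighted by (\ref{exp}).\qed

\begin{thm}\label{fix}
Suppose $\ell$ is good for $\bG$. Then for every word $x$, the group $\Theta$ fixes the isomorphism class of each irreducible module for $k\otimes\End_\cT(x)$.
\end{thm}

\pf Let $P$ be the direct sum of $Q_x$ and the $Q_y$ with $y$ reduced, and let $E=\End_G(P)$. This algebra is Morita equivalent to the sum of the unipotent blocks, and $\Theta$ acts on it. By lemma \ref{unip}, the quotient $E'=K\otimes(E/\fz E)$ is a product of matrix algebras, one for each unipotent character.

We claim that $E'$ is weighted. Every morphism of $\cT$ is a linear combination of composites of morphisms of $\cS$ and of the $\tau^{\pm1}$. Extend scalars to $K$ and work modulo $\fz$. Then every morphism of $\cS$ is a sum of weight vectors, by (\ref{nilp}) and lemma \ref{weights}. The $\tau^{\pm1}$ have weight 0, and weights add under composition. This proves the claim.

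The group $\Theta$ permutes the finitely many central idempotents of $E'$. So each of them is fixed by an element of infinite order. It must therefore have weight 0, and is fixed by all of $\Theta$.

Thus $\Theta$ fixes the $K\otimes E$-modules that correspond to unipotent characters, and so it fixes the classes of their modular reductions. By a theorem of Geck and Hiss [10], when $\ell$ is good and the centre is connected, these classes form a basis of the Grothendieck group of $k\otimes E$. Hence $\Theta$ acts trivially on that group and fixes every irreducible $k\otimes E$-module.

Finally, $\End_\cT(x)=\iota E\iota$ for a $\Theta$-fixed idempotent $\iota$. Every irreducible module for $k\otimes\iota E\iota$ is obtained by applying $\iota$ to an irreducible $k\otimes E$-module, so it is fixed as well.\qed

\section{Modules generated by an invariant vector}

This section is independent of the notation introduced so far.

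\begin{lem}\label{cliff}
Let $E$ be a finite dimensional algebra over an algebraically closed field. Let $\mu$ be a finite cyclic group, of order invertible in that field, which acts on $E$ and fixes the isomorphism class of every irreducible $E$-module. Let $L$ be an $E$-module with a compatible action of $\mu$, generated over $E$ by a $\mu$-fixed vector $v$. Then the head of $L$ has length at most $\dim L^\mu$.
\end{lem}

\pf The radicals of $E$ and $L$ are $\mu$-stable, and taking fixed points is exact. We may therefore assume that $E$ is semisimple. The skew group algebra $E\rtimes\mu$ is then semisimple too.

A generator $\gamma$ of $\mu$ preserves each simple factor of $E$, so it acts on $E$ as conjugation by a unit $u$. The element $\gamma u^{-1}$ is central in $E\rtimes\mu$, and acts as a scalar on any irreducible $E\rtimes\mu$-module. Every such module is therefore irreducible over $E$.

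Write $L$ as a direct sum of irreducible $E\rtimes\mu$-modules. The number of summands is the length of $L$ over $E$. The component of $v$ in each summand is fixed by $\mu$, and it is non-zero because $v$ generates $L$.\qed

\section{The Steinberg lattice I}

We now construct our model of $I$. It needs the following geometric result, which is proved in the last section.

\begin{thm}\label{cox}
The $\cO G$-module $I$ is a quotient of $H^r(Y(c),\cO)$.
\end{thm}

For a word $x$, let $\fa_x$ be the ideal of $A_x$ spanned by $\fz A_x$ and all $mb-F(b)m$, with $m\in A_x$ and $b\in A$. Put
$$
V(x)=K\otimes(A_x/\fa_x).
$$
Bimodule maps induce maps between these spaces. The rule $m\otimes m'\mapsto F(m')\otimes m$, for $m\in A_x$ and $m'\in A_y$, induces an isomorphism $V(xy)\to V(F(y)x)$. These isomorphisms satisfy (\ref{rel}), so $V$ is a functor on $\cT$. The group $\Theta$ acts on each $V(x)$, and
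\begin{equation}\label{equiv}
\psi_a\,V(\phi)\,\psi_a^{-1}=V(\psi_a(\phi))
\end{equation}
for every morphism $\phi$ of $\cT$. Indeed, this holds for the generating morphisms.

\begin{lem}\label{hilb}
$V(x)$ is the quotient of the graded algebra $C_x$ by the linear forms
\begin{equation}\label{forms}
1\otimes\cdots\otimes1\otimes\lambda-F(\lambda)\otimes1\otimes\cdots\otimes1,\qquad\lambda\in\Lambda .
\end{equation}
If $x$ has $n$ letters, the component of degree $j$ has dimension $\binom nj$ and weight $j$.
\end{lem}

\pf By (\ref{nilp}) and (\ref{exp}), $V(x)$ is the quotient of $C_x$ by the forms (\ref{forms}) together with the invariants $C_+^W$. The ideal generated by (\ref{forms}) contains $h-F(h)$ for every $h\in C^W$. In degree $j>0$, the map $F$ is $q^j$ times an operator of finite order, so $1-F$ is invertible there. The ideal therefore already contains $C_+^W$, which proves the first assertion. It also shows that the quotient is finite dimensional.

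As a $C$-module, $C_x$ is free of graded rank $(1+v)^n$. So it is Cohen--Macaulay of dimension $\dim\bT$. The forms (\ref{forms}) attached to a basis of $\Lambda$ are a system of parameters, hence a regular sequence. The Hilbert series of $V(x)$ is thus $(1+v)^n$. The weights are given by (\ref{exp}).\qed

Let $\varepsilon:V(c)\to K$ be the projection onto degree 0. For each word $x$, define
$$
L(x)=\{\varepsilon\circ V(\phi)\,|\,\phi\in\Hom_\cT(x,c)\}\subseteq V(x)^*.
$$
Thus $L$ is the smallest family of $\cO$-submodules of the $V(x)^*$ that contains $\varepsilon$ and is stable under bimodule maps and under the rotations $\tau^{\pm1}$.

\begin{thm}\label{model}
For every $\ell\neq p$, the module $I$ is a quotient of $Q_c$, and the functor $x\mapsto\Hom_G(Q_x,I)$ on $\cT$ is isomorphic to $L$. In particular, the submodules of $I$ correspond bijectively to the subfunctors of $L$, and those of $\Ib$ to the subfunctors of $k\otimes L$.
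\end{thm}

\pf By theorem \ref{eteve} there is a finite dimensional $KG$-module $N$, lying in the unipotent blocks, with an isomorphism of functors $V(x)^*\cong\Hom_G(Q_x,N)$. As $\fz$ annihilates $V$, lemma \ref{unip} shows that all constituents of $N$ are unipotent.

Let $x$ be a reduced word for $w$, with $n$ letters. Apply $\Hom_G(-,N)$ to the image of $N_x$ and take Euler characteristics. Theorem \ref{eteve}(b) and lemma \ref{hilb} give
$$
(-1)^n\langle R_w^1,N\rangle=\sum_{j=0}^n(-1)^j\binom nj2^{n-j}=1 .
$$
So $\langle\St,N\rangle=1$ by (\ref{stform}), and we may embed $I$ in $N$.

For each $i$, let $c^i$ be the word $c$ with $s_i$ deleted. By theorem \ref{eteve}(b), $H^r(Y(c),\cO)$ is the cokernel of $\bigoplus_iQ_{c^i}\to Q_c$. Theorem \ref{cox} now gives a surjection $g:Q_c\to I$ that vanishes on the images of the $Q_{c^i}$. Viewed in $\Hom_G(Q_c,N)=V(c)^*$, it is a non-zero linear form vanishing on the images of the $V(c^i)$.

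The cokernel of $\bigoplus_iA_{c^i}\to A_c$ is the ring $A$, with right action twisted by $c$. Hence the images of the $V(c^i)$ span an ideal of $V(c)$, and the quotient by this ideal is a quotient of $C/(c\lambda-F(\lambda):\lambda\in\Lambda)$. The latter ring is $K$, because $c^{-1}F$ is $q$ times an operator of finite order. As $g\neq0$, the ideal has codimension one, so it is the part of positive degree. After rescaling the embedding of $I$, we have $g=\varepsilon$.

Since $Q_x$ is projective, every map $Q_x\to I$ factors through $g$. By full faithfulness it has the form $g\circ\phi$ with $\phi\in\Hom_\cT(x,c)$. This identifies $\Hom_G(Q_x,I)$ with $L(x)$. The statement about submodules is Morita theory, in view of theorem \ref{eteve}(a).\qed

\section{Irreducibility of the head}

\begin{thm}\label{main}
If $\ell$ is good for $\bG$, the head of $\Ib$ has length at most
$$
\sum_{j\geq0}\binom r{j(\ell-1)} .
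$$
If $\ell>r+1$, the head of $\Ib$ is absolutely irreducible, and it occurs at most $2^r$ times as a composition factor of $\Ib$.
\end{thm}

\pf Let $E=\End_\cT(c)=\End_G(Q_c)$, and let $\mu\subseteq\Theta$ be the group of $(\ell-1)$-th roots of unity. By theorem \ref{model}, the right $E$-module $\Hom_G(Q_c,I)$ is $L(c)=\varepsilon E$.

The form $\varepsilon$ is fixed by $\Theta$. By (\ref{equiv}), the lattice $L(c)$ is therefore $\mu$-stable, and $\mu$ acts on it compatibly with its action on $E$. Lemma \ref{hilb} gives
$$
\dim\,(k\otimes L(c))^\mu={\rm rank}\,L(c)^\mu\leq\dim\,(V(c)^*)^\mu=\sum_{j\geq0}\binom r{j(\ell-1)} .
$$
Extend scalars to an algebraic closure of $k$. This changes no lengths, because $k$ is a splitting field. By theorem \ref{fix} we may apply lemma \ref{cliff}, so the same sum bounds the length of the head of $k\otimes L(c)$.

Now let $D_1\oplus\cdots\oplus D_m$ be the head of $\Ib$, with each $D_i$ irreducible. Each $D_i$ is a quotient of $Q_c$, so $\Hom_G(Q_c,D_i)\neq0$. The direct sum of these $m$ modules is a quotient of $k\otimes L(c)$, since $Q_c$ is projective. Hence $m$ is at most the length of the head of $k\otimes L(c)$. This proves the first assertion.

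Suppose that $\ell>r+1$. Then $\ell$ is good. Indeed, a simple factor not of type $A$ forces $r\geq2$ and so $\ell\geq5$, while a factor of type $E_8$ forces $\ell\geq11$. The sum reduces to its term $j=0$, so $m=1$. The projective cover of $D_1$ is a summand of $Q_c$. The multiplicity of $D_1$ in $\Ib$ is thus at most the rank of $L(c)$, which is at most $2^r$.\qed

\begin{cor}
Allow the centre $Z$ of $\bG$ to be disconnected. If $\ell>r+1$ and $\ell\nmid|Z/Z^\circ|$, the head of $\Ib$ is still irreducible.
\end{cor}

\pf Take a regular embedding $\bG\to\widetilde\bG$, and put $\widetilde G=\widetilde\bG^F$ and $H=G\,Z(\widetilde\bG)^F$. We may enlarge $K$ to suit $\widetilde G$. The action of $G$ on $I$ extends to the Steinberg lattice of $\widetilde G$, on which $Z(\widetilde\bG)^F$ acts trivially.

The abelian group $\widetilde G/H$ has order dividing $|Z/Z^\circ|$, which is prime to $\ell$. So $\Ib$ has the same radical over $\widetilde G$, $H$ and $G$. Let $D$ be its irreducible head over $\widetilde G$. For a non-trivial character $\lambda$ of $\widetilde G/H$, the module $D\otimes\lambda$ lies outside the unipotent blocks. Hence $\End_H(D)=\bigoplus_\lambda\Hom_{\widetilde G}(D,D\otimes\lambda)=k$. As $D$ is completely reducible over $H$, it is irreducible over $H$, and so over $G$.\qed

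\begin{note}
For ${\rm GU}_3(q)$ with $\ell=2$ and $q\equiv1\bmod4$, we have $r=1$ and the head has length two ([14], [9]). So the bound in theorem \ref{main} is attained, and the hypothesis $\ell>r+1$ cannot be weakened to $\ell\geq r+1$.
\end{note}

\section{The Steinberg lattice II}

The centre is again connected. In this section $\ell>r+1$, and $D_0$ denotes the head of $\Ib$.

Gow's form $f$ on $I$ is the restriction of the form on $\cO[G/B]$ for which the chambers are orthonormal. Recall that $M(0)$ is the quotient of $\Ib$ by the radical of the reduction of $f$. It is self-dual.

Fix a non-degenerate linear character $\sigma$ of $U$. For $\lambda=\sigma$ or $\lambda=1$, put $e_\lambda=\sum_u\lambda(u)^{-1}ue$. Since $f(ue,e)$ is the number of $w\in W^F$ with $u\in{}^wU$, we recover two formulae of Gow:
\begin{equation}\label{gow}
f(e_\sigma,e)=1,\qquad f(e_1,e)=\sum_{w\in W^F}|U\cap{}^wU|=[G:B].
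\end{equation}
In particular $\sigma$ occurs in $M(0)$, so $M(0)\neq0$.

\begin{thm}\label{top}
$M(0)$ is indecomposable, with head $D_0$ and socle $D_0^*$. The following are equivalent: $M(0)$ is completely reducible; $M(0)$ is irreducible; $\sigma$ occurs in $D_0$.
\end{thm}

\pf As a non-zero quotient of $\Ib$, the module $M(0)$ has head $D_0$. By self-duality its socle is $D_0^*$. This gives the first assertion and the first equivalence. If $M(0)=D_0$, then $\sigma$ occurs in $D_0$.

Conversely, suppose that $\sigma$ occurs in $D_0$. Then $\sigma^{-1}$ occurs in $D_0^*$. So does $\sigma$, which is conjugate to $\sigma^{-1}$ under $\bT^F$. By lemma \ref{panel}, $\sigma$ occurs only once in $\Ib$. So the socle of $M(0)$ is not contained in its radical, and $M(0)$ is irreducible.\qed

\begin{thm}\label{vertex}
$D_0$ has non-zero $U_J$-fixed vectors if and only if $\ell\nmid[G:P_J]$. Thus $D_0$ is cuspidal if and only if $\ell$ divides the index of every proper parabolic subgroup.
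\end{thm}

\pf Let $I_J$ be the Steinberg lattice of $L_J$, with form $f_J$. By lemma \ref{panel}, restriction of functions to $P_J/B$ is an isomorphism $I^{U_J}\to I_J$. Let $\pi=|U_J|^{-1}\sum_{u\in U_J}u$.

The operator $\sum_{g\in G/P_J}g\pi g^{-1}$ commutes with $G$, so it acts on $I$ as a scalar. Its trace shows that this scalar is $[G:P_J]/|U_J|$. If $\ell\nmid[G:P_J]$, it follows that $I$ is generated by $I^{U_J}$, and so $D_0^{U_J}\neq0$.

On $I^{U_J}\cong I_J$ the form $f$ is a multiple of $f_J$. Evaluate both forms at $(e_1,e_1)$ and use (\ref{gow}) for $G$ and for $L_J$. The multiple is then seen to be $[G:P_J]$ times a power of $p$. Moreover, $I^{U_J}$ is orthogonal to $(1-\pi)I$. So if $\ell\mid[G:P_J]$, the image of $I^{U_J}$ lies in the radical of the reduced form. Then $M(0)^{U_J}=0$, and hence $D_0^{U_J}=0$.\qed

\begin{cor}
Let $D$ be an irreducible cuspidal $kG$-module. Then $H^r(G,D)$ is one dimensional if $D\cong D_0$, and is zero otherwise.
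\end{cor}

\pf The Solomon--Tits theorem gives an exact sequence
$$
0\to\Ib\to k[G/B]\to\bigoplus_{|J|=1}k[G/P_J]\to\cdots\to\bigoplus_{|J|=r-1}k[G/P_J]\to k\to0 .
$$
For $P_J\neq G$ we have ${\rm Ext}^*_G(k[G/P_J],D)=H^*(L_J,D^{U_J})=0$. Hence $H^i(G,D)=0$ for $i<r$, and $H^r(G,D)\cong\Hom_G(\Ib,D)$.\qed

It remains to decide which alternative in theorem \ref{top} takes place. Let $\Gamma$ be the component of the Gelfand--Graev module ${\rm Ind}_U^G\,\sigma$ in the unipotent blocks. It is projective and indecomposable [13], so $\sigma$ occurs in $D_0$ if and only if $\Gamma$ is the projective cover of $D_0$. The character of $\Gamma$ is $\sum_s\chi_s$, where $s$ runs over the classes of $\ell$-elements of the dual group $G^*$. Here $\chi_s$ is irreducible and lies in the Lusztig series of $s$, and $\chi_1=\St$.

\begin{thm}\label{crit}
(Irreducibility of the top factor) Let $\nu$ be the number of positive roots of $\bG$, and suppose that $\ell>\nu+1$. Then $M(0)$ is irreducible if and only if $|\bT^{c_JF}|$ is divisible by the $\ell$-part of $|G|$ for some $J$.
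\end{thm}

\pf Note that $\ell>r+1$ and $\ell\nmid|W|$.

Suppose first that $M(0)$ is irreducible. Then $\Gamma$ is a summand of $Q_c$. By theorem \ref{eteve}(b) and M\"obius inversion, the character of $Q_c$ is $\sum_J(-1)^{|J|}\sum_\theta R_{c_J}^\theta$. So each $\chi_s$ occurs in some $R_{c_J}^\theta$. Consequently every $\ell$-element $s$ of $G^*$ lies in a maximal torus dual to one of type $c_J$, for some $J$.

Since $\ell\nmid|W|$, a Sylow $\ell$-subgroup $S$ of $G^*$ lies in a maximal torus of $\bG^*$ ([17], II.5.19). The roots that are non-trivial on $S$ have at most $\nu<\ell$ distinct kernels in $S$, each of index at least $\ell$. We may therefore choose $s\in S$ outside all of these kernels. The centralizer of $s$ in $\bG^*$ is connected, and $S$ is central in it. Hence every maximal torus containing $s$ contains $S$. Dual groups and dual tori have equal orders, so the stated condition holds.

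Conversely, suppose that $T=T_{c_J}$ has the order of a Sylow $\ell$-subgroup of $G$. Put $H=H^{|J|}(Y(c_J),\cO)$. This module is Harish-Chandra induced from the corresponding module for $L_J$. As $\ell\nmid[G:P_J]$, the proof of theorem \ref{vertex} shows that $I$ is a quotient of the module induced from $I_J$. By theorem \ref{cox} for $L_J$, there is thus a surjection $H\to I$.

Bonnaf\'e and Rouquier [1] proved that the $\sigma$-part of the cohomology of $Y(c_J)$ is concentrated in degree $|J|$ and is free of rank one over $\cO T$. So $\Hom_G(\Gamma,H)$ has a basis $\{t\eta\,|\,t\in T\}$ for some $\eta$.

Since $\cO G$ is a symmetric algebra, $\Hom_G(H,\Gamma)$ is dual to $\Hom_G(\Gamma,H)$ under the pairing $(\phi,\eta')\mapsto|G|^{-1}{\rm tr}(\phi\eta')$, the trace being taken on $\Gamma$. Choose $\phi$ pairing to 1 with $\eta$, and to 0 with $t\eta$ for $t\neq1$. The idempotent $\pi=|T|^{-1}\sum_tt$ projects $K\otimes H$ onto its unipotent part. So if $\phi\eta$ acts as the scalar $\kappa$ on the Steinberg constituent of $K\otimes\Gamma$, then
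$$
\frac{\kappa\,\St(1)}{|G|}=\frac{{\rm tr}(\phi\pi\eta)}{|G|}=\frac1{|T|}.
$$
Hence $\kappa$ is a unit. As $\End_G(\Gamma)$ is local, $\phi\eta$ is invertible, and $H\cong\Gamma\oplus H'$ for some $H'$.

The multiplicity of $\St$ in $K\otimes H$ is the dimension of $\pi(K\otimes\Hom_G(\Gamma,H))$, which is 1. So $\St$ does not occur in $K\otimes H'$, and the surjection $H\to I$ vanishes on $H'$. Thus $I$ is a quotient of $\Gamma$, and theorem \ref{top} applies.\qed

\begin{note}
Let $\ell>\nu+1$, and let $d$ be the order of $q$ modulo $\ell$. For $\GL_n(q)$ the condition of theorem \ref{crit} always holds, in agreement with [20]. For ${\rm SO}_{2n+1}(q)$ it holds exactly when $d$ is odd or $d>n$. For $E_8(q)$, with $\ell$ dividing the group order, it holds exactly when $d\in\{1,7,18,30\}$. In all remaining cases for these groups $M(0)$ is reducible and indecomposable, so the complete reducibility theorem of [19] fails for them.
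\end{note}

\section{Proof of the theorem on the Coxeter variety}

\noindent{\it Proof of theorem \ref{cox}.} All cohomology has coefficients in $\cO$, and Tate twists are omitted.

The letters of $c$ are distinct. So the smooth compactification of $X(c)$ given in [4, 9.10--9.11] is its closure $\overline X$ in $\bG/\bB$. This is the disjoint union of the $X(c_J)$, where $X(c_J)$ has pure dimension $|J|$. For each $i$, the union $\Delta_i$ of the $X(c_J)$ with $i\notin J$ is a smooth $G$-stable divisor. The $\Delta_i$ cross normally, and their intersection is $X(1)=G/B$.

For $0\leq j\leq r$, put $X_j=X(c_{\{1,\dots,j\}})$. For $j\geq1$, the union $Z_j=X_j\cup X_{j-1}$ is the complement of $\Delta_1,\dots,\Delta_{j-1}$ in the smooth variety $\overline{X_j}$, and $X_{j-1}$ is a smooth divisor in $Z_j$. The Gysin sequence
\begin{equation}\label{gysin}
H^j(X_j)\to H^{j-1}(X_{j-1})\to H^{j+1}(Z_j)
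\end{equation}
defines residue maps. Their composite is a $G$-homomorphism
$$
\rho:H^r(X(c))\to H^0(X(1))=\cO[G/B].
$$

We first show that the image of $\rho$ lies in $I$. Taking the residues along the $\Delta_i$ in another order changes $\rho$ only by a sign. So for each $i$, the map $\rho$ factors through the residue map $H^1(X(s_i))\to\cO[G/B]$. The smooth projective curve $\overline{X(s_i)}$ is a disjoint union of curves indexed by $G/P_{\{i\}}$, and the curve indexed by $gP_{\{i\}}$ meets $G/B$ in $gP_{\{i\}}/B$. On each of these curves the sum of the residues is zero. By lemma \ref{panel}, the image of $\rho$ is contained in $I$.

We next show that the image is all of $I$. Let $\Omega=\bU w_0\bB/\bB$, an affine open subset of $\bG/\bB$. The variety $Z_j\cap\Omega$ is obtained by removing divisors from the smooth affine variety $\overline{X_j}\cap\Omega$. It is therefore affine of dimension $j$, and $H^{j+1}(Z_j\cap\Omega)=0$ by Artin's vanishing theorem.

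Applying (\ref{gysin}) over $\Omega$, we see that each residue map $H^j(X_j\cap\Omega)\to H^{j-1}(X_{j-1}\cap\Omega)$ is surjective. Hence so is their composite
$$
H^r(X(c)\cap\Omega)\to H^0(X(1)\cap\Omega)=\cO[Uw_0B/B].
$$
Lusztig proved that $X(c)$ is contained in $\Omega$ ([15], Corollary 2.5). Since residues commute with restriction to open subsets, the composite above is $\rho$ followed by restriction to $Uw_0B/B$. That restriction is bijective on $I$ by lemma \ref{panel}. So $\rho$ maps onto $I$.

Finally, let $\beta:Y(c)\to X(c)$ be the covering map. The trace $\beta_*\cO\to\cO$ is a $G$-equivariant surjection of lisse sheaves. The variety $X(c)=Z_r\cap\Omega\setminus\Delta_r$ is affine of dimension $r$, so the kernel of the trace has no cohomology in degree $r+1$. Therefore $H^r(Y(c))\to H^r(X(c))$ is surjective, and composing with $\rho$ completes the proof.\qed

\medskip
\noindent{\bf{\Large References}}
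\medskip

\small

\noindent [1] C. Bonnaf\'e and R. Rouquier, \emph{Coxeter orbits and modular representations}, Nagoya Math. J. {\bf 183} (2006), 1--34.

\noindent [2] R. Bezrukavnikov and S. Riche, \emph{A topological approach to Soergel theory}, arXiv:1807.07614.

\noindent [3] M. Brou\'e and J. Michel, \emph{Blocs et s\'eries de Lusztig dans un groupe r\'eductif fini}, J. Reine Angew. Math. {\bf 395} (1989), 56--67.

\noindent [4] P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. {\bf 103} (1976), 103--161.

\noindent [5] O. Dudas, \emph{A note on decomposition numbers for groups of Lie type of small rank}, J. Algebra {\bf 388} (2013), 364--373.

\noindent [6] A. Eteve, \emph{Free monodromic Hecke categories and their categorical traces}, arXiv:2412.13323.

\noindent [7] A. Eteve, \emph{Tilting representations of finite groups of Lie type}, arXiv:2412.13326.

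\noindent [8] A. Eteve, \emph{Generic unipotent representations of finite reductive groups}, arXiv:2611.16014.

\noindent [9] M. Geck, \emph{On the $\ell$-modular composition factors of the Steinberg representation}, J. Algebra {\bf 475} (2017), 370--391; arXiv:1504.04157.

\noindent [10] M. Geck and G. Hiss, \emph{Basic sets of Brauer characters of finite groups of Lie type}, J. Reine Angew. Math. {\bf 418} (1991), 173--188.

\noindent [11] E. Gorsky, M. Hogancamp and P. Wedrich, \emph{Derived traces of Soergel categories}, Int. Math. Res. Not. (2022), 11304--11400.

\noindent [12] R. Gow, \emph{The Steinberg lattice of a finite Chevalley group and its modular reduction}, J. London Math. Soc. (2) {\bf 67} (2003), 593--608.

\noindent [13] G. Hiss, \emph{Regular and semisimple blocks of finite reductive groups}, J. London Math. Soc. (2) {\bf 41} (1990), 63--68.

\noindent [14] G. Hiss, \emph{Hermitian function fields, classical unitals, and representations of 3-dimensional unitary groups}, Indag. Math. {\bf 15} (2004), 223--243.

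\noindent [15] G. Lusztig, \emph{Coxeter orbits and eigenspaces of Frobenius}, Invent. Math. {\bf 38} (1976), 101--159.

\noindent [16] P. Nadeau and V. Tewari, \emph{A $q$-deformation of an algebra of Klyachko and Macdonald's reduced word identity}, preprint (2021).

\noindent [17] T. A. Springer and R. Steinberg, \emph{Conjugacy classes}, in: Seminar on algebraic groups and related finite groups, Lecture Notes in Math. {\bf 131}, Springer, 1970.

\noindent [18] R. Steinberg, \emph{Prime power representations of finite linear groups II}, Canad. J. Math. {\bf 9} (1957), 347--351.

\noindent [19] F. Szechtman, \emph{Modular reduction of the Steinberg lattice of the general linear group}, arXiv:1308.4628.

\noindent [20] F. Szechtman, \emph{Steinberg lattice of the general linear group and its modular reduction}, J. Group Theory {\bf 14} (2011); arXiv:0812.2232.

\noindent [21] N. B. Tinberg, \emph{The Steinberg component of a finite group with a split $(B,N)$-pair}, J. Algebra {\bf 104} (1986), 126--134.

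\noindent [22] X. Zhu, \emph{Tame categorical local Langlands correspondence}, arXiv:2504.07482.

\end{document}
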